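\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}

\begin{document}

\title{Bandwidth and wire length of de Bruijn\\ and shuffle-exchange graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the shuffle-exchange graph, or a de Bruijn graph over a fixed alphabet, with $N$ vertices. It has been known since the early 1980s that every grid layout of the shuffle-exchange graph has area $\Omega(N^2/\log^2N)$ and contains a wire of length $\Omega(N/\log^2N)$. The layout of Kleitman, Leighton, Lepley and Miller attains the first bound, but it guarantees only wires of length $O(N/\log N)$. We construct a layout of $G$ that attains both bounds, and a three-dimensional layout in which both the volume and the wire length have optimal order. We also prove that the bandwidth of $G$ has order $N/\log N$. More precisely, if the vertices are words of length $n$, the bandwidth is asymptotically $cN/n$, with the same constant $c$ for both families and for all alphabets. This constant is the value of a continuous problem, for which we obtain the bounds $1<c\le 2$.
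\end{abstract}

\section{Introduction}\label{sec:intro}
In the bandwidth problem, the vertices of a graph have to be placed on distinct integers so that the longest edge is as short as possible. The problem arises for sparse matrices and in circuit design, cf.\ \cite{CCDG}. Its counterpart in VLSI theory asks for a layout in a grid of dimension two or three in which the longest wire is as short as possible. The bandwidth problem is NP-hard \cite{Pap}, but it has been solved for some classes of graphs, among them hypercubes \cite{Har66} and rectangular grids \cite{Chv75}.

This paper deals with two classical networks for which, to our knowledge, even the order of magnitude was open in both problems. They are the de Bruijn graph $D_{d,n}$, with $N=d^n$ vertices, and the shuffle-exchange graph $S_n$, with $N=2^n$ vertices. For the bandwidth $B(G)$, Chv\'atal's inequality $B(G)\ge (N-1)/\diam(G)$ from \cite{Chv70} gives lower bounds that are asymptotically $d^n/n$ and $2^n/(2n)$, respectively. Upper bounds for de Bruijn graphs were studied by Pellegrini \cite{Pel} and by Barth, Pellegrini, Raspaud and Roman \cite{BPRR}. Numbering the words by their digit sum gives $O(d^n/\sqrt n)$, and we know of no better order in the literature. The order of the cutwidth was found in \cite{RSV}, but a small cutwidth does not prevent single edges from being long.

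Section \ref{sec:not} contains the definitions. In Section \ref{sec:basic} we study a continuous bandwidth problem, and in Section \ref{sec:red} we use it to map the graphs into the unit interval, square and cube. Sections \ref{sec:db} and \ref{sec:se} then give the following result.

\begin{theorem}\label{thm1}
There is an absolute constant $c$ with $\frac{403}{400}\le c\le 2$ such that the following holds as $n\to\infty$.
\begin{enumerate}[label=\alph*)]
\item $B(D_{d,n})\sim c\,\dfrac{d^n}{n}$, uniformly in $d\ge2$.
\item $B(S_n)\sim c\,\dfrac{2^n}{n}$.
\end{enumerate}
\end{theorem}

So Chv\'atal's bound has the right order for both families, but it is asymptotically sharp for neither of them. The constant $c$ is defined in \eqref{eq:c}. We do not determine its exact value.

For layouts, Thompson \cite{Tho} proved that $S_n$ needs area $\Omega(N^2/\log^2N)$, and Kleitman, Leighton, Lepley and Miller \cite{KLLM} found a layout of this area. Their wires have length $O(N/\log N)$, while the lower bound for the longest wire is $\Omega(N/\log^2N)$, see Leighton \cite{Lei}. Lin and Shih \cite{LS} showed that every layout even has $\Omega(N/\log N)$ wires of length $\Omega(N/\log^2 N)$. The corresponding gap has been closed for the cube-connected cycles, see \cite{BK,CL}. We are not aware of such a result for $S_n$ or $D_{d,n}$, even without a restriction on the area. In three dimensions, Yamada and Ueno \cite{YU} gave a layout of the de Bruijn graph with optimal volume and nearly optimal wire length. In Sections \ref{sec:low} and \ref{sec:up} we settle the problem in both dimensions.

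\begin{theorem}\label{thm2}
Let $d\ge2$ be fixed, let $G$ be $S_n$ or $D_{d,n}$, and let $N$ be its number of vertices.
\begin{enumerate}[label=\alph*)]
\item $G$ has a two-dimensional layout of area $O(N^2/\log^2N)$ in which every wire has length $O(N/\log^2N)$.
\item $G$ has a three-dimensional layout of volume $O(N^{3/2}/\log^{3/2}N)$ in which every wire has length $O(N^{1/2}/\log^{3/2}N)$.
\end{enumerate}
Each of these four bounds, taken by itself, is best possible up to a constant factor.
\end{theorem}

The strategy comes from Engel and Hanisch \cite{EH}, who studied the bandwidth of certain graphs on $k$-element sets. They represent the vertices by points of the unit square, so that numbers of vertices turn into measures of regions and adjacency turns into a geometric condition. Numberings then come from sweeping the square, and lower bounds come from distances between regions. Continuous reductions of bandwidth problems were used earlier in \cite{Har99,Pel}. In \cite{EH} the coordinates of a vertex are its minimum and its maximum. Our main task is to find suitable coordinates for words. They will be weighted maxima, chosen so that they are uniformly distributed and change by only $O(1/n)$ along every edge.

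Several ingredients have predecessors. Extremal hash values of short factors are used in document fingerprinting \cite{SWA}, and occurrences of a short factor were used in \cite{FMMT} to bisect de Bruijn graphs. Maximizing a random value minus a distance is the basis of the graph decompositions in \cite{MPX}. De Bruijn graphs over a continuous alphabet appear in the study of the independence number, see \cite{MN}. Further sources are named where they are used.

\section{Notation and motivation}\label{sec:not}
A \emph{numbering} of a finite graph $G=(V,E)$ is a bijection $f:V\to\{1,\dots,|V|\}$. The \emph{bandwidth} $B(G)$ is the minimum of $\max_{xy\in E}|f(x)-f(y)|$ over all numberings.

Let $\Sigma$ be a set. A \emph{factor} of a word in $\Sigma^n$ is a string of consecutive letters. A \emph{left shift} deletes the first letter of the word and appends an arbitrary letter. A \emph{right shift} deletes the last letter and puts an arbitrary letter in front. The \emph{de Bruijn graph} $D(\Sigma,n)$ has vertex set $\Sigma^n$, and two distinct words are adjacent if one arises from the other by a shift. Its diameter is at most $n$. If $|\Sigma|=d$, we write $D_{d,n}$. This graph has maximum degree at most $2d$.

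The \emph{shuffle-exchange graph} $S_n$ has vertex set $\{0,1\}^n$. For $w\in\{0,1\}^{n-1}$ and $a\in\{0,1\}$, it has the \emph{shuffle edge} $\{aw,wa\}$ and the \emph{exchange edge} $\{w0,w1\}$. Loops and repeated edges are omitted. The maximum degree is at most $3$.

Let $G$ have maximum degree at most $\Delta$, and let $k\in\{2,3\}$. A \emph{$k$-dimensional layout} represents the vertices of $G$ by pairwise disjoint \emph{nodes} in the grid $\Z^k$. If $\Delta\le4$, as for $S_n$ and $D_{2,n}$, a node is a single point. Otherwise it is a straight grid segment with at most $2\Delta$ points. Each edge is represented by a \emph{wire}, i.e., a grid path between the two nodes with no interior point in any node. For $k=3$, no two wires have a common interior point. For $k=2$, this is allowed only at a proper crossing, where one wire runs horizontally and the other vertically. The \emph{area} or \emph{volume} is the number of grid points in the smallest box that contains the layout. All boxes in this paper are closed and axis-parallel.

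The interest in these graphs comes from parallel algorithms for sorting and for the Fourier transform \cite{Sto}. On a synchronous chip the longest wire limits the clock rate, so one wants short wires in addition to a small area.

The difficulty is already visible in dimension one. The digit sum of a binary word changes by at most $1$ under a shift, but most words share only $O(\sqrt n)$ of its values. We need a function that changes just as slowly and spreads the words evenly over $\Omega(n)$ values. One such function gives Theorem \ref{thm1} up to a constant factor. Two or three independent ones give Theorem \ref{thm2}.

\section{Some basic properties}\label{sec:basic}
Numberings will be obtained by sweeping.

\begin{lem}\label{lem:sweep}
Let $G=(V,E)$ be finite, and let $g:V\to\R$ satisfy $|g(x)-g(y)|\le\gamma$ for all $xy\in E$. If $|g^{-1}(J)|\le M$ for every closed interval $J$ of length $\gamma$, then $B(G)\le M-1$.
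\end{lem}
\begin{proof}
Number the vertices by increasing value of $g$. The two ends of an edge and all vertices numbered between them have their values in one interval of length $\gamma$.
\end{proof}

Let $I=[0,1]$, and let $\mu$ denote Lebesgue measure in any dimension. A \emph{continuous numbering} is a Borel function $F:I^m\to I$ with $\mu(\{u:F(u)\le y\})=y$ for all $y\in I$. Its \emph{width} is
\[
\omega(F)=\sup_{u\in I^{m+1}}|F(u_1,\dots,u_m)-F(u_2,\dots,u_{m+1})|.
\]
This is the supremum over all edges of $D(I,m)$, with no exceptional null set. Let $\beta_m$ be the infimum of $\omega(F)$ over all continuous numberings of $I^m$, and put
\begin{equation}\label{eq:c}
c=\sup_{m\ge1}\,m\beta_m .
\end{equation}
All upper bounds in this paper rest on the following construction.

\begin{lem}\label{lem:tent}
For every positive integer $q$ we have $\beta_{2q}\le 1/q$.
\end{lem}
\begin{proof}
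For $y\ge0$ let
\[
H(y)=\sqrt{\frac{\min\{1,y\}}{\min\{1,y+1/q\}}}.
\]
For $y\in I$ we have $H(y)^2=\max\{y,\,y/(y+1/q)\}$, so $H$ restricts to a continuous increasing bijection of $I$. Let $\varphi:I\to I$ be its inverse. Since $H(y)=1$ for $y\ge1$, we have
\[
\mu(\{u\in I:\varphi(u)\le y\})=H(y)\quad\text{for all }y\ge0.
\]
Define weights by
\[
(p_0,p_1,\dots,p_{2q+1})=\tfrac1q\,(q,\,q-1,\dots,1,\,0,\,0,\,1,\dots,q-1,\,q)
\]
and let
\[
F(u_1,\dots,u_{2q})=\max_{1\le i\le 2q}\bigl(\varphi(u_i)-p_i\bigr).
\]
As $p_q=0$, the values of $F$ lie in $I$. Each number $j/q$ with $0\le j\le q-1$ occurs exactly twice among $p_1,\dots,p_{2q}$. For $y\in I$ we therefore get the telescoping product
\[
\mu(\{u:F(u)\le y\})=\prod_{j=0}^{q-1}H(y+j/q)^2=\frac{\min\{1,y\}}{\min\{1,y+1\}}=y.
\]
Thus $F$ is a continuous numbering.

Now let $u\in I^{2q+1}$. A term with weight $p_0=p_{2q+1}=1$ is at most $0$, so including it does not change the maximum. Hence
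\[
F(u_1,\dots,u_{2q})=\max_{1\le i\le 2q+1}\bigl(\varphi(u_i)-p_i\bigr),\qquad
F(u_2,\dots,u_{2q+1})=\max_{1\le i\le 2q+1}\bigl(\varphi(u_i)-p_{i-1}\bigr).
\]
Since $|p_i-p_{i-1}|\le1/q$ for all $i$, the two maxima differ by at most $1/q$.
\end{proof}

\begin{lem}\label{lem:limit}
We have $\lim_{n\to\infty}n\beta_n=c$ and $c\le2$.
\end{lem}
\begin{proof}
Ignoring the last coordinate shows that $\beta_{m+1}\le\beta_m$. Let $t$ be a positive integer, and let $\psi:I\to I^t$ be a measure-preserving Borel map, obtained for example by distributing the binary digits cyclically. If $F$ is a continuous numbering of $I^{mt}$, then $F(\psi(u_1),\dots,\psi(u_m))$ is a continuous numbering of $I^m$. Its width is at most $t\,\omega(F)$, because one shift in $I^m$ corresponds to $t$ shifts in $I^{mt}$. Thus $\beta_m\le t\beta_{mt}$.

With $t=\lceil n/m\rceil$ we obtain $\beta_n\ge\beta_{mt}\ge\beta_m/t$. So $\liminf_n n\beta_n\ge m\beta_m$ for every $m$, and the limit exists and equals the supremum. By Lemma \ref{lem:tent} it is at most $2$.
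\end{proof}

\begin{lem}\label{lem:blow}
For all $d\ge2$ and $m\ge1$ we have $\beta_m\le (B(D_{d,m})+1)/d^m$.
\end{lem}
\begin{proof}
Let $f$ be an optimal numbering of $D_{d,m}$. A partition of $I$ into $d$ intervals of equal length divides $I^m$ into $d^m$ cubes, one for each word $x$. On the cube of $x$, let $F$ be the first coordinate, rescaled affinely to the interval from $(f(x)-1)/d^m$ to $f(x)/d^m$. Then $F$ is a continuous numbering. Adjacent points of $D(I,m)$ lie in the cubes of equal or adjacent words, which gives the bound on the width.
\end{proof}

\section{Reduction to the unit square and the unit cube}\label{sec:red}
We now pass from the continuous alphabet to a finite one. The factors of logarithmic length in a typical word are all different. If we assign random numbers to all possible factors, these factors therefore behave like independent letters from $I$.

\begin{prop}\label{prop:map}
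Let $k\ge1$ be fixed, let $G=(V,E)$ be $D_{d,n}$ or $S_n$, and let $N=|V|$. There is a map $\Phi:V\to I^k$ such that
\begin{enumerate}[label=\alph*)]
\item $\|\Phi(x)-\Phi(y)\|_\infty\le (c+o(1))/n$ for every edge $xy$,
\item $|\Phi^{-1}(Q)|\le(\mu(Q)+o(n^{-k}))N$ for every box $Q\subseteq I^k$.
\end{enumerate}
Here $n\to\infty$, and the error terms depend only on $n$ and $k$.
\end{prop}
\begin{proof}
First let $G=D(\Sigma,n)$ with $|\Sigma|=d\ge2$, and let $n$ be large. Put
\[
r=n^{k+1},\qquad \ell=\lceil\log_2(2n^2r^{2k+2})\rceil=O(\log n),\qquad m=n-\ell+1 .
\]
Choose a continuous numbering $F$ of $I^m$ with $\omega(F)\le\beta_m+m^{-2}\le(c+o(1))/n$. For $x\in\Sigma^n$ and $1\le i\le m$, let $x^{(i)}=x_i\cdots x_{i+\ell-1}$. Choose numbers $h_j(v)\in I$, for $1\le j\le k$ and $v\in\Sigma^\ell$, independently and uniformly at random. Define the coordinates of $\Phi$ by
\[
\Phi_j(x)=F\bigl(h_j(x^{(1)}),\dots,h_j(x^{(m)})\bigr),\qquad j=1,\dots,k.
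\]
A shift of $x$ causes a shift of the argument of $F$. So a) holds for every choice of the numbers $h_j(v)$.

Call $(x,y)\in V^2$ \emph{good} if the $2m$ factors $x^{(1)},\dots,x^{(m)},y^{(1)},\dots,y^{(m)}$ are pairwise distinct. For a uniformly random pair, two of these factors coincide with probability exactly $d^{-\ell}$. This is also true for overlapping factors of the same word, because each letter of the later factor has to repeat a prescribed earlier letter. So the proportion of pairs that are not good is at most
\[
\binom{2m}{2}d^{-\ell}\le 2n^22^{-\ell}\le r^{-2k-2}.
\]
For a fixed good pair, the random points $\Phi(x)$ and $\Phi(y)$ are independent and uniformly distributed in $I^k$.

For a box $Q$ let $\nu(Q)=|\Phi^{-1}(Q)|/N$. Then
\[
\E\bigl(\nu(Q)-\mu(Q)\bigr)^2=\frac1{N^2}\sum_{x,y\in V}\E\Bigl[\bigl(\mathbf 1_Q(\Phi(x))-\mu(Q)\bigr)\bigl(\mathbf 1_Q(\Phi(y))-\mu(Q)\bigr)\Bigr]\le r^{-2k-2},
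\]
since a good pair contributes $0$ to the sum and every other pair contributes at most $1$. Call a box in $I^k$ \emph{special} if it has positive volume and its corners lie in $\frac1r\Z^k$. There are at most $r^{2k}$ special boxes. Summing over them, we find a choice of the numbers $h_j(v)$ with $|\nu(Q)-\mu(Q)|\le1/r$ for all special boxes. An arbitrary box $Q\subseteq I^k$ is contained in a special box of volume at most $\mu(Q)+2k/r$. Thus $\nu(Q)\le\mu(Q)+(2k+1)/r$, which proves b).

For $S_n$, delete the last letter of each word and apply the map constructed for $D_{2,n-1}$. The deletion sends the ends of every edge to equal or adjacent words, and each word has exactly two preimages. So a) and b) carry over.
\end{proof}

\section{Asymptotic bandwidth of de Bruijn graphs}\label{sec:db}
\begin{proof}[Proof of Theorem \ref{thm1} a)]
Proposition \ref{prop:map} with $k=1$ and Lemma \ref{lem:sweep} give
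\begin{equation}\label{eq:upper}
B(G)\le(c+o(1))\frac Nn\qquad\text{for }G=D_{d,n}\text{ and for }G=S_n.
\end{equation}
By Lemmas \ref{lem:limit} and \ref{lem:blow},
\[
B(D_{d,n})\ge\beta_nd^n-1\ge(\beta_n-2^{-n})d^n=(c-o(1))\frac{d^n}{n}.
\]
None of the error terms depends on $d$.
\end{proof}

We already know that $c\le2$. For the lower bound on $c$, we apply Chv\'atal's distance argument to two sets of positive measure instead of two vertices. Products of densities of prefixes and suffixes occur in a related way in Zakharov's work on word overlaps \cite{Zak}.

\begin{lem}\label{lem:26}
We have $\beta_{26}\ge\frac{31}{800}$, and hence $c\ge\frac{403}{400}$.
\end{lem}
\begin{proof}
Let $F$ be a continuous numbering of $I^{26}$, and let $\alpha=(1-25\,\omega(F))/2$. We have to show that $\alpha\le1/64$, so we may assume $\alpha>0$. The sets $A=\{x:F(x)<\alpha\}$ and $C=\{y:F(y)>1-\alpha\}$ both have measure $\alpha$. For $x\in A$ and $y\in C$ we have $F(y)-F(x)>25\,\omega(F)$. Thus $y$ cannot be reached from $x$ by $25$ shifts.

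Cut each word into six blocks of lengths $1,3,9,9,3,1$. We claim that the $i$-th block of $x\in A$ always differs from the $(7-i)$-th block of $y\in C$. Suppose that both are equal to $v$. Interchanging $x$ and $y$ if necessary, we may assume $i\le3$. Then there is some $a\in\{0,1,4\}$ such that
\[
x=x'vx'',\qquad y=y'vy'',\qquad |x'|=|y''|=a,\qquad |v|=2a+1.
\]
Starting from $x$, we move $v$ to the front by $a$ left shifts. Then we move it to the end by $26-|v|$ right shifts, inserting $y'$ directly before it. Finally we append $y''$ by $a$ left shifts. This produces $y$ in $2a+26-|v|=25$ shifts, a contradiction.

Let $A_i$ and $C_i$ be the projections of $A$ and $C$ to the $i$-th block. As projections of Borel sets, they are Lebesgue measurable. By the claim, $A_i$ and $C_{7-i}$ are disjoint subsets of the same unit cube. Therefore
\[
\alpha^2=\mu(A)\mu(C)\le\prod_{i=1}^6\mu(A_i)\mu(C_{7-i})\le4^{-6}.\qedhere
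\]
\end{proof}

\section{Asymptotic bandwidth of shuffle-exchange graphs}\label{sec:se}
One shift corresponds to a shuffle edge followed by at most one exchange edge, so a direct comparison with $D_{2,n}$ loses a factor $2$. We will show that the contributions of the exchange edges nearly cancel along most long walks. The following lemma takes care of the remaining walks.

\begin{lem}\label{lem:repair}
Let $\Sigma$ be finite, let $\gamma,\varepsilon>0$, and let $g:\Sigma^m\to\R$. Suppose that
\[
|g(u_1,\dots,u_m)-g(u_2,\dots,u_{m+1})|\le\gamma
\]
holds for all but a proportion $\varepsilon$ of the words $u\in\Sigma^{m+1}$. Then there is a function $g^*:\Sigma^m\to\R$ that satisfies this inequality for all $u$ and differs from $g$ on a proportion of at most $2^{m+2}\sqrt{m\varepsilon}$ of $\Sigma^m$.
\end{lem}
\begin{proof}
A \emph{type} is a sequence $\sigma\in\{\text{left},\text{right}\}^r$ with $1\le r\le m$. Fix a type. Choose $X_0\in\Sigma^m$ uniformly, and obtain $X_1,\dots,X_r$ by the shifts prescribed by $\sigma$, with independent uniform new letters. Each $X_i$ is uniformly distributed, and each step changes $g$ by more than $\gamma$ with probability at most $\varepsilon$. Hence
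\begin{equation}\label{eq:walk}
\Prob\bigl(g(X_0)-g(X_r)>r\gamma\bigr)\le m\varepsilon .
\end{equation}
The letters of $X_0$ that are never deleted form a factor $W$, which may be empty. Its positions in $X_0$ and in $X_r$ depend only on $\sigma$. For any word $x$, let $\pi(x)$ and $\pi'(x)$ be the factors at these two sets of positions. Then $\pi(x)=\pi'(y)$ whenever a walk of type $\sigma$ leads from $x$ to $y$. Since $X_r$ is determined by $W$ and the new letters, $X_0$ and $X_r$ are conditionally independent given $W$.

Let $\Prob_w$ denote probability conditioned on $W=w$, and let $p_w=\Prob_w(g(X_0)-g(X_r)>r\gamma)$. Among the values that $g(X_r)$ takes with positive conditional probability, let $\tau_w$ be the smallest one with $\Prob_w(g(X_r)\le\tau_w)\ge\sqrt{p_w}$. By conditional independence,
\[
\Prob_w\bigl(g(X_0)>\tau_w+r\gamma\bigr)\,\Prob_w\bigl(g(X_r)\le\tau_w\bigr)\le p_w,
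\]
and the second factor is positive. Together with the minimality of $\tau_w$, this gives
\[
\Prob_w\bigl(g(X_0)>\tau_w+r\gamma\bigr)\le\sqrt{p_w}\qquad\text{and}\qquad \Prob_w\bigl(g(X_r)<\tau_w\bigr)\le\sqrt{p_w}.
\]
Discard all words $x$ with $g(x)>\tau_{\pi(x)}+r\gamma$ and all words $y$ with $g(y)<\tau_{\pi'(y)}$. By \eqref{eq:walk} and concavity, the discarded proportion is at most $2\,\E\sqrt{p_W}\le2\sqrt{m\varepsilon}$.

Do this for each of the fewer than $2^{m+1}$ types, and let $U$ be the set of words that are never discarded. It misses a proportion of at most $2^{m+2}\sqrt{m\varepsilon}$. If $U$ is empty, take $g^*=0$. Otherwise consider distinct $x,y\in U$, and let $r\le m$ be their distance. For the type of a shortest path from $x$ to $y$, and for $w=\pi(x)=\pi'(y)$, we have
\[
g(x)\le\tau_w+r\gamma\le g(y)+\gamma\dist(x,y).
\]
Hence McShane's extension \cite{McS},
\[
g^*(x)=\min_{y\in U}\bigl(g(y)+\gamma\dist(x,y)\bigr),
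\]
agrees with $g$ on $U$. By the triangle inequality, it changes by at most $\gamma$ along every edge.
\end{proof}

The cancellation is proved by splitting a sum into a forward and a backward martingale, in the manner of Lyons and Zheng \cite{LZ}.

\begin{lem}\label{lem:cancel}
Let $b>0$, and let $g:\{0,1\}^n\to\R$ change by at most $b$ along every edge of $S_n$. Let $x_1,\dots,x_{n+t}$ be independent uniform bits, where $t\ge1$, and let $X_i=x_{i+1}\cdots x_{i+n}$. Then
\[
\Prob\bigl(|g(X_t)-g(X_0)|>(t+t^{3/4})\,b\bigr)\le t^{-1/2}.
\]
\end{lem}
\begin{proof}
For $1\le i\le t$ let $w_i=x_{i+1}\cdots x_{i+n-1}$ and $\delta_i=g(w_i1)-g(w_i0)$. Then $|\delta_i|\le b$. Since $X_{i-1}=x_iw_i$ and $X_i=w_ix_{i+n}$, we have
\[
g(X_i)-g(X_{i-1})=\bigl(g(w_ix_i)-g(x_iw_i)\bigr)+\delta_i\,(x_{i+n}-x_i).
\]
The first term belongs to a shuffle edge or vanishes. Summation gives $|g(X_t)-g(X_0)|\le tb+|Z^+-Z^-|$, where
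\[
Z^+=\sum_{i=1}^t\delta_i\bigl(x_{i+n}-\tfrac12\bigr),\qquad Z^-=\sum_{i=1}^t\delta_i\bigl(x_i-\tfrac12\bigr).
\]
For $i<j$, the bit $x_{j+n}$ is independent of $(\delta_i,\delta_j,x_{i+n})$, and the bit $x_i$ is independent of $(\delta_i,\delta_j,x_j)$. So within each sum the terms are orthogonal, and $\E(Z^\pm)^2\le tb^2/4$. It follows that $\E(Z^+-Z^-)^2\le tb^2$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} b)]
The upper bound is \eqref{eq:upper}. For the lower bound, fix $m$ and let $n\to\infty$. Let $f$ be an optimal numbering of $S_n$, and put
\[
b=B(S_n)/2^n,\qquad t=\lceil n/m\rceil,\qquad \gamma=(t+t^{3/4})\,b,\qquad \Sigma=\{0,1\}^t .
\]
A word $u\in\Sigma^m$ consists of $mt\ge n$ bits. Let $g(u)$ be the value of $f/2^n$ on its first $n$ bits. Then $g$ takes each of the values $1/2^n,2/2^n,\dots,1$ equally often.

By Lemma \ref{lem:cancel}, applied to $f/2^n$, the function $g$ satisfies the hypothesis of Lemma \ref{lem:repair} with $\varepsilon=t^{-1/2}$. Under the resulting function $g^*$, every closed interval of length $\gamma$ receives a proportion of at most
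\[
\gamma+2^{-n}+2^{m+2}\sqrt m\;t^{-1/4}=\gamma+o(1)
\]
of the words. Lemmas \ref{lem:sweep} and \ref{lem:blow}, applied to $D(\Sigma,m)$, give $\beta_m\le\gamma+o(1)$. Since $\gamma\sim nb/m$, we obtain
\[
\liminf_{n\to\infty}\frac{nB(S_n)}{2^n}\ge m\beta_m .
\]
Taking the supremum over $m$ proves the assertion.
\end{proof}

\section{Proof of the lower bounds in Theorem \ref{thm2}}\label{sec:low}
From now on $d$ is fixed, $G$ is $S_n$ or $D_{d,n}$, and $k\in\{2,3\}$. The maximum degree is at most a constant $\Delta$, and $n=\Theta(\log N)$. Put
\[
R=(N/n)^{1/(k-1)}.
\]
Theorem \ref{thm2} says that the optimal area or volume has order $R^k$, that the optimal length of the longest wire has order $R/n$, and that one layout attains both. The lower bounds follow from the known bisection and diameter arguments \cite{Tho,Ros,PRS,Lei}. We include them to cover the present model.

\begin{lem}
Every $k$-dimensional layout of $G$ has area or volume $\Omega(R^k)$ and contains a wire of length $\Omega(R/n)$.
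\end{lem}
\begin{proof}
Let $x,y$ be independent uniform vertices, and let $X_0=x,X_1,\dots,X_n=y$ be the factors of length $n$ of the concatenation of $x$ and $y$. Each $X_i$ is uniformly distributed, and consecutive ones have distance at most $2$. This gives a walk from $x$ to $y$ of length at most $2n$ in which every edge contains some $X_i$. A fixed edge lies on this walk with probability at most $2(n+1)/N$. A set of $\lfloor N/2\rfloor$ vertices contains exactly one of $x,y$ with probability at least $4/9$. So $\Omega(N/n)$ edges leave every such set.

Let the smallest box containing the layout have $a_1\le\dots\le a_k$ points along its sides, and let $P=a_1\cdots a_{k-1}$. Order its points lexicographically, with the longest direction most significant. Grid neighbours are at most $P$ places apart, so at most $kP$ grid edges of the box leave any initial segment of this order. Mark one point in each node, and extend each wire inside its two nodes to the marked points. Every grid edge is used by at most $\Delta$ extended wires. An initial segment with exactly $\lfloor N/2\rfloor$ marked points now shows that $k\Delta P=\Omega(N/n)$. Therefore $a_k\ge P^{1/(k-1)}=\Omega(R)$ and $Pa_k=\Omega(R^k)$.

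Let $\lambda$ be the length of the longest wire. Any two points of the layout are connected through at most $2n+2$ wires and at most $2n+2$ nodes. Thus $a_k-1\le(2n+2)(\lambda+2\Delta)$. Since $R/n\to\infty$, it follows that $\lambda=\Omega(R/n)$.
\end{proof}

\section{Proof of the upper bounds in Theorem \ref{thm2}}\label{sec:up}
Proposition \ref{prop:map} places the vertices evenly and keeps adjacent vertices close together. It remains to draw the wires locally. For $k=2$ we use the usual assignment of rows and columns. For $k=3$ we adapt the greedy choice of levels of Eades, Symvonis and Whitesides \cite{ESW}.

\begin{lem}\label{lem:route}
Let $k\in\{2,3\}$, let $\Delta$ be fixed, and let $(V,E)$ be a graph of maximum degree at most $\Delta$. Suppose that $z:V\to\{0,\dots,s-1\}^k$ takes each value at most $M$ times and that $\|z(x)-z(y)\|_\infty\le1$ for every edge $xy$. Then the graph has a $k$-dimensional layout in a cube of side $O(sM^{1/(k-1)})$ in which every wire has length $O(M^{1/(k-1)})$.
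\end{lem}
\begin{proof}
We may assume that $M$ is a positive integer and that $\Delta\ge4$. We first use segments as nodes. For $\Delta=4$ they are replaced by points at the end.

For an integer $L=O(M^{1/(k-1)})$ to be specified, the \emph{cell} $z$ is the set $Lz+\{0,\dots,L-1\}^k$. We regard the last coordinate as vertical. The last coordinate of $z$ is the \emph{layer} of the cell, and the lowest points of the cell form its \emph{floor}. Certain points of each floor will be called \emph{ports}. The node of a vertex $x$ is a segment through $\Delta$ consecutive ports of the cell $z(x)$, and each edge at $x$ gets its own port in this node.

Orient each edge so that it starts in the higher of its two layers, breaking ties arbitrarily. Its wire consists of two \emph{posts}, which go vertically upwards from its two ports, and a \emph{bridge}, which joins their upper ends. The bridge lies in the starting layer, strictly above the floor. In both cases below the ports have the following property:
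\begin{equation}\label{eq:ports}
\text{the layers of two ports on the same vertical line differ by at least $2$.}
\end{equation}
A post stays in the layer of its port and the next one. By \eqref{eq:ports}, the posts are pairwise disjoint, and a post contains no port other than its own.

\medskip
\noindent{\bf Case 1.} $k=2$.

Let $K=\Delta M$ and $L=3K+1$. The ports of the cell $(i,j)$ are
\[
\bigl(iL+(j\bmod2)K+a,\ jL\bigr),\qquad a=1,\dots,K.
\]
They suffice for $M$ nodes and satisfy \eqref{eq:ports}. All points of a node are ports. If an edge starts at port $a$ of the cell $(i,j)$, its bridge is a horizontal segment at height
\[
jL+(i\bmod3)K+a .
\]
This segment stays in the cells $(i-1,j)$, $(i,j)$ and $(i+1,j)$. Any other bridge at the same height starts in a cell $(i^*,j)$ with $|i^*-i|\ge3$. So the bridges are pairwise disjoint.

Two wires can therefore meet only where a post of one meets the bridge of the other. Such a point is not an end of the bridge, because the posts are disjoint. It is not an end of the post, because the bridges are disjoint and avoid the floors. Hence it is a proper crossing.

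\medskip
\noindent{\bf Case 2.} $k=3$.

Let $p$ be the smallest positive multiple of $\Delta$ with $p^2\ge\Delta M$, and let $L=30p+2$. The ports of the cell $(i,j,h)$ are
\[
\bigl(iL+2p\,(h\bmod2)+2a,\ jL+2b,\ hL\bigr),\qquad 0\le a,b<p.
\]
They satisfy \eqref{eq:ports}, and their first two coordinates are even. Each row of $p$ ports in the first direction provides $p/\Delta$ nodes, so there is room for $M$ nodes. The points of a node that are not ports have an odd first coordinate, so no post meets them.

Let an edge start at the port $(\xi,\eta,hL)$ of the cell $(i,j,h)$ and end at the port $(\xi',\eta',h'L)$ of the cell $(i',j',h')$. We will give it one of the $15p$ even \emph{levels} $t\in\{hL+2,hL+4,\dots,hL+30p\}$. Its bridge consists of the straight segments
\[
\begin{aligned}
(\xi,\eta,t)&\to(\xi,\eta+1,t)\to(\xi'+1,\eta+1,t)\to(\xi'+1,\eta+1,t+1)\\
&\to(\xi'+1,\eta',t+1)\to(\xi',\eta',t+1).
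\end{aligned}
\]
Each interior point of the bridge has an odd first or second coordinate, and so lies on no post. The interior points at height $t$ have second coordinate $\eta+1$, and those at height $t+1$ have first coordinate $\xi'+1$. Hence the bridge of another edge can meet this bridge only if that edge has the same level and satisfies one of the following conditions:
\begin{enumerate}
\item It starts at a port with second coordinate $\eta$ in a cell $(i^*,j,h)$ with $|i^*-i|\le2$.
\item It starts in layer $h$ and ends at a port with first coordinate $\xi'$ in a cell $(i',j^*,h^*)$ with $|j^*-j'|\le2$ and $h^*\in\{h-1,h\}$.
\end{enumerate}
A cell has at most $p$ ports with a given first coordinate, and at most $p$ ports with a given second coordinate. So at most $5p+10p$ edges satisfy one of these conditions, and the given edge is one of them. We can therefore choose the levels one after another so that all bridges are disjoint.

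\medskip
In both cases the layout lies in a cube of side $sL$, and every wire has length $O(L)$.

Finally let $\Delta=4$. Insert two new horizontal lines (for $k=3$, planes) directly below the floors of each layer, and lengthen the posts that pass through them. This increases all lengths by at most a constant factor. The new points below a node are free, because no post enters a node from below. Let $P_1,\dots,P_4$ be the ports of a node in their natural order. Replace the node by the point directly below $P_2$. Join this point to $P_2$ by a vertical step, to $P_1$ and $P_3$ along the upper new line below the node, and to $P_4$ along the lower one. These four paths have only their starting point in common, and paths for different nodes are disjoint. Omitting the paths to unused ports, we obtain the required layout.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm2}]
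Let $\Phi:V\to I^k$ be the map from Proposition \ref{prop:map}, and let $s=\lfloor n/3\rfloor$. Define
\[
z_j(x)=\min\{\lfloor s\,\Phi_j(x)\rfloor,\ s-1\},\qquad j=1,\dots,k.
\]
Since $c\le2$, for large $n$ every edge $xy$ satisfies $\|\Phi(x)-\Phi(y)\|_\infty\le1/s$, and hence $\|z(x)-z(y)\|_\infty\le1$. The vertices with a given value of $z$ are mapped by $\Phi$ into a box of volume $s^{-k}$, so their number is at most $M=O(N/n^k)$. Now
\[
M^{1/(k-1)}=O\Bigl(\frac{(N/n)^{1/(k-1)}}{n}\Bigr)=O(R/n).
\]
Lemma \ref{lem:route} gives a layout in a cube of side $O(R)$ in which every wire has length $O(R/n)$.
\end{proof}

Kautz graphs have homomorphisms onto de Bruijn graphs with fibres of equal size, see \cite{TLS}. Proposition \ref{prop:map} carries over to them as it did to $S_n$, and so do the upper bounds in both theorems.

\section{Open problems}
Theorem \ref{thm1} reduces the asymptotic bandwidth of all these graphs to one number.
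\begin{prob}
Determine $c=\lim_{m\to\infty}m\beta_m$.
\end{prob}
The map in Proposition \ref{prop:map} is described by tables with $n^{O(1)}$ entries when $d$ is fixed, but these tables are chosen at random.
\begin{prob}
Find a simple explicit numbering of $D_{2,n}$ with bandwidth $O(2^n/n)$.
\end{prob}

\end{document}
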